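\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\one}{\mathbf{1}}

\title{Stochastic Monotonicity of the Number of Real Eigenvalues\\ for Products of Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lakshminarayan observed numerically that a product of independent real Gaussian matrices becomes more likely to have a real spectrum with each additional factor. We prove this in every dimension, in a stronger form: the number of real eigenvalues is stochastically increasing in the number of factors, and every nontrivial tail probability increases strictly. The proof rests on an exact description of the real eigenvalues, at finite size, as the survivors of a system of annihilating particles. Removing a factor from the product amounts to running this system for longer. We also show that the probability of a real spectrum is nondecreasing for arbitrary isotropic factors with a density, with no moment assumptions.
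\end{abstract}

\section{Introduction}

Let $G_1,G_2,\ldots$ be independent $n\times n$ matrices with independent standard real Gaussian entries, and form the products
\begin{equation}\label{eq:model}
X_m=G_1G_2\cdots G_m,\qquad m=1,2,\ldots
\end{equation}
For a real matrix $X$, write $\Lambda(X)$ for the set of its real eigenvalues and $N(X)$ for their number. We want to understand how the law of $N(X_m)$ depends on $m$.

A single Gaussian matrix has few real eigenvalues. Their expected number is asymptotic to $\sqrt{2n/\pi}$ \cite{EKS}, and the whole spectrum is real with probability $2^{-n(n-1)/4}$ \cite{Edelman}. While studying a question about quantum entanglement, Lakshminarayan \cite{Lak} found that for $n=2$ a second factor raises this probability from $1/\sqrt2$ to $\pi/4$. His simulations indicated that it keeps increasing with $m$ and tends to one, also in higher dimensions. Forrester \cite{Forrester} proved the statement about the limit. The statement about monotonicity is the subject of this paper.

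\subsection{Annihilating particles}

Consider particles on a grid that jump between neighbouring sites, with the rule that two particles on the same site both disappear. Let $\Gamma$ be the transition kernel, over the whole run, of a particle moving alone. It turns out that the law of the surviving particles depends only on $\Gamma$ and on the initial set $\Lambda$. We denote the set of survivors by $\A_\Gamma\Lambda$.

By refining the grid, $\A_\Gamma$ can be defined for every totally positive transition density $\Gamma$ on $(0,\infty)$ (Proposition~\ref{prop:kernel}). We let it act on finite subsets of $\R\setminus\{0\}$ by running independent mirror-image systems on the two half-lines. Particles are never created, so
\begin{equation}\label{eq:fewer}
|\A_\Gamma\Lambda|\le|\Lambda|.
\end{equation}

\subsection{A monotonicity theorem}

Our main result is that for all $n\ge2$ and $m\ge1$,
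\begin{equation}\label{eq:main}
\P\{N(X_m)\ge\ell\}<\P\{N(X_{m+1})\ge\ell\},\qquad 2\le\ell\le n,\quad \ell\equiv n \pmod 2.
\end{equation}
Since $N(X_m)$ has the parity of $n$, this covers every nontrivial tail. The case $\ell=n$ is Lakshminarayan's observation.

Two identities lie behind \eqref{eq:main}. Take independent uniform signs $\eta_1,\ldots,\eta_n$ and put
\begin{equation}\label{eq:initial}
\Xi=\{\eta_j/j:\ 1\le j\le n\}.
\end{equation}
Only the order of the moduli $1/j$ matters here. Let $F_m$ be the kernel that sends the point $1/j$ to a product of $m$ independent $\chi_{n-j+1}$ variables. We prove that
\begin{equation}\label{eq:identities}
\Lambda(X_m)\eqd\A_{F_m}\Xi
\qquad\text{and}\qquad
\Lambda(X_m)\eqd\A_{\Gamma_m}\Lambda(X_{m+1})
\end{equation}
for an explicit totally positive kernel $\Gamma_m$. These are identities between point processes, so they describe the locations of the real eigenvalues as well as their number. The second one, together with \eqref{eq:fewer}, gives the stochastic ordering.

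\subsection{Extensions}

A random matrix $X$ is \emph{isotropic} if $OXO'\eqd X$ for all fixed orthogonal $O,O'$. Let $r_j(X)$ be the distance from the $j$th column of $X$ to the span of the preceding columns. These numbers form the diagonal of $R$ in the factorization $X=QR$.

The first identity in \eqref{eq:identities} holds for every isotropic matrix with a density whose $r_j$ are independent, with densities proportional to $r^{-j}w(r)$ for a common weight $w$ (Theorem~\ref{thm:rep}). The number of real eigenvalues then increases stochastically whenever $w$ is convolved multiplicatively with a P\'olya frequency function (Theorem~\ref{thm:compare}). This covers rectangular and inverted Gaussian factors.

For the top tail we need no such structure. If $X$ and $Y$ are independent and isotropic, $X$ has a density and $Y$ is almost surely invertible, then
\begin{equation}\label{eq:general}
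\P\{N(XY)=n\}\ge\P\{N(X)=n\}.
\end{equation}

\subsection{Connections to earlier work}

Forrester \cite{Forrester} expressed $\P\{N(X_m)=n\}$ as a determinant of Meijer $G$-functions. Forrester and Ipsen \cite{FI} extended this to the whole law of $N(X_m)$ and showed that the eigenvalues form a Pfaffian process. The asymptotics of the mean were obtained by Simm \cite{Simm} for fixed $m$, and by Akemann and Byun \cite{AB} for $m$ proportional to $n$. Hameed, Jain and Lakshminarayan \cite{HJL} studied non-Gaussian entries, and Reddy \cite{Reddy} extended Forrester's limit theorem to isotropic factors. These results give exact formulas or limits, but they do not compare $m$ with $m+1$ in general. We know of no published proof of \eqref{eq:main} or \eqref{eq:general}.

Tribe and Zaboronski \cite{TZ11} noticed that the bulk limit of the real eigenvalues of one Gaussian matrix has the same law as annihilating Brownian motions at a fixed time. The analogous fact at the spectral edge is in \cite{GPTZ}. Both were found by comparing limiting Pfaffian kernels. The identities \eqref{eq:identities} give a relation of this kind before any limit is taken.

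Several of our tools are borrowed. The signed correlation measures of Section~\ref{sec:general} are a version of the modified densities of \cite{TZ14}, and as in that paper we compute them with the change of variables from \cite{EKS}. Averages of Schur functions over real Gaussian matrices were studied in \cite{SK,FR}. The link between total positivity and nearest-neighbour motion is due to Karlin and McGregor \cite{KM} in one direction, and to Whitney \cite{Whitney} and Loewner \cite{Loewner} in the other. Its form for stochastic matrices is discussed in \cite{FS}.

\subsection{Outline}

Section~\ref{sec:examples} applies the results to some familiar ensembles. Section~\ref{sec:gauss} gives the definitions and derives \eqref{eq:main} and \eqref{eq:identities} from the general theorems. Those theorems are proved in Section~\ref{sec:general}. Section~\ref{sec:discussion} says what remains open.

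\section{Applications to Classical Ensembles}\label{sec:examples}

From now on, densities on $(0,\infty)$ are taken with respect to $dr/r$, and
\[
(w*v)(u)=\int_0^\infty v(u/r)\,w(r)\,\frac{dr}{r}.
\]
The terms \emph{weight} and \emph{P\'olya function} are defined at the start of Section~\ref{sec:gauss}. Nothing in the later proofs depends on the present section.

\subsubsection*{Example 1: Small dimensions}

Start some particles on the same half-line. By Proposition~\ref{prop:kernel}, they all survive with probability $\E\sgn\pi$, where $\pi$ is the permutation of their order produced by letting them move independently. Put $r_j=r_j(X_m)$ and $a_{ij}=\E\sgn(r_i-r_j)$.

For $n=2$ the two particles start on different half-lines with probability $1/2$. Hence
\[
\P\{N(X_m)=2\}=\tfrac12+\tfrac12a_{12}=\P\{r_1>r_2\}.
\]
The ratio $\chi_1/\chi_2$ has the law of $\tan\theta$, where $\theta$ has Lebesgue density $\cos\theta$ on $(0,\pi/2)$. For $m=1$ the probability is therefore $\P\{\theta<\pi/4\}=1/\sqrt2$. For $m=2$ it is $\P\{\theta+\theta'<\pi/2\}=\pi/4$, as found in \cite{Lak}.

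For $n=3$, three particles on one half-line all survive with probability $a_{12}-a_{13}+a_{23}$. The four ways of splitting three particles into two unlabelled groups are equally likely, so
\[
\P\{N(X_m)=3\}=\tfrac14\bigl[(a_{12}-a_{13}+a_{23})+a_{12}+a_{13}+a_{23}\bigr]=\P\{r_1>r_2\}+\P\{r_2>r_3\}-1.
\]
For $m=1$ this is $(1-2^{-3/2})+2^{-1/2}-1=2^{-3/2}$, in agreement with \cite{Edelman}.

\subsubsection*{Example 2: Rectangular and inverted factors}

Let $G_l$ be Gaussian of size $n_{l-1}\times n_l$, where $n_0=n_m=n$ and all $n_l\ge n$. Taking $QR$ factorizations from right to left shows that $G_1\cdots G_m$ has weight
\[
g_{n_0}*\cdots*g_{n_{m-1}},\qquad g_d(r)=r^{d+1}e^{-r^2/2}.
\]
Each $g_d$ is a P\'olya function. By Theorem~\ref{thm:compare}, inserting a new intermediate dimension $d\ge n$ increases the number of real eigenvalues stochastically. Also $g_d=g_{d+2}*v$ for the P\'olya function $v(r)=r^{d+1}\one\{r\le1\}$. So lowering an intermediate dimension from $d+2$ to $d\ge n$ has the same effect.

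If $X=QR$ has weight $w$, then $X^{-1}\eqd X^{-T}=QR^{-T}$. Reversing the order of the columns shows that $X^{-1}$ has weight $r^{n+1}w(1/r)$. For a square Gaussian matrix this is the P\'olya function $e^{-1/(2r^2)}$. Thus multiplying any of the above products by an independent inverted Gaussian matrix also increases the number of real eigenvalues stochastically.

\subsubsection*{Example 3: Products in continuous time}

Let $dX(t)=\circ\,dB(t)\,X(t)$, where the entries of $B$ are independent standard Brownian motions and $X(0)$ is Haar orthogonal. The processes $\log r_j(X(t))$ are independent standard Brownian motions with drifts $\gamma_j=(n+1)/2-j$; see \cite{NRW}. Therefore $t^{-1}\log r_j(X(t))$ is normal with mean $\gamma_j$ and variance $1/t$, and Theorem~\ref{thm:rep} applies.

By the remark after Proposition~\ref{prop:kernel}, the conclusion reads as follows. Divide the Lyapunov exponents $\gamma_1,\ldots,\gamma_n$ into two groups by fair coin tosses. Run annihilating Brownian motions from each group, independently, for time $1/t$. The two sets of survivors have the joint law of the numbers $t^{-1}\log|\lambda|$, with $\lambda$ ranging over the positive and over the negative eigenvalues of $X(t)$.

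\section{Monotonicity for Gaussian Products}\label{sec:gauss}

A kernel $K(u,r)$ on a subset of $(0,\infty)^2$ of product form is \emph{totally positive} if
\[
\det[K(u_a,\rho_b)]_{a,b=1}^k\ge0\qquad\text{for all $k$, all $u_1>\cdots>u_k$ and all $\rho_1>\cdots>\rho_k$.}
\]
The property is preserved by increasing changes of either variable, and by multiplication by a nonnegative function of either variable. Standard examples are $e^{ur}$, for real $u$ and $r$, and $\one\{u\le r\}$; see \cite{Karlin}. We call $v$ a \emph{P\'olya function} if $v(u/r)$ is totally positive.

A \emph{weight} is a measurable function $w\ge0$ on $(0,\infty)$ such that
\[
0<M_j:=\int_0^\infty r^{-j}w(r)\,\frac{dr}r<\infty,\qquad j=1,\ldots,n.
\]
We say that an $n\times n$ random matrix $X$ \emph{has weight} $w$ if it is isotropic, has a Lebesgue density, and $r_1(X),\ldots,r_n(X)$ are independent with densities
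\begin{equation}\label{eq:fj}
f_j(r)=r^{-j}w(r)/M_j .
\end{equation}
The associated kernel $F_w(1/j,r)=f_j(r)$ is totally positive, because $r^{-j}=e^{(-j)\log r}$ and $-j$ increases with $1/j$.

\begin{lemma}\label{lem:product}
Let $X$ and $Y$ be independent and isotropic. Assume that $X$ has a density and $Y$ is almost surely invertible. Then $XY$ is isotropic, has a density, and
\[
\bigl(r_j(XY)\bigr)_{j\le n}\eqd\bigl(r_j(X)\,r_j(Y)\bigr)_{j\le n}.
\]
In particular, if $X$ and $Y$ have weights $w$ and $v$, then $XY$ has weight $w*v$.
\end{lemma}

\begin{proof}
Isotropy is clear, and conditioning on $Y$ shows that there is a density. Write $Y=QR$. Since $R$ is upper triangular, $r_j(XY)=r_j(XQ)\,r_j(Y)$. Given $Y$, the matrix $XQ$ has the law of $X$. The last claim follows from $(r^{-j}w)*(r^{-j}v)=r^{-j}(w*v)$.
\end{proof}

For a Gaussian matrix the $r_j$ are independent $\chi_{n-j+1}$ variables, so the weight is $g(r)=r^{n+1}e^{-r^2/2}$. This is a P\'olya function, since
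\[
g(u/r)=u^{n+1}\,r^{-n-1}\exp\Bigl(u^2\cdot\frac{-1}{2r^2}\Bigr)
\]
and both $u^2$ and $-1/(2r^2)$ are increasing. By Lemma~\ref{lem:product}, the product $X_m$ has weight $w_m=g*\cdots*g$, with $m$ factors. This function is finite and strictly positive. Put
\[
F_m=F_{w_m},\qquad \Gamma_m(u,r)=\frac{g(u/r)\,w_m(r)}{w_{m+1}(u)} .
\]
Theorems~\ref{thm:rep} and~\ref{thm:compare} below now give the following statement directly.

\begin{corollary}\label{cor:identities}
Both identities in \eqref{eq:identities} hold for all $n,m\ge1$. In particular, $\Lambda(X_m)$ and $\Lambda(X_{m+1})$ can be coupled so that the first has no more points than the second on each half-line.
\end{corollary}

\begin{corollary}\label{cor:main}
The strict inequalities \eqref{eq:main} hold.
\end{corollary}

\begin{proof}
Let $\Lambda'=\Lambda(X_{m+1})$ and $\Lambda=\A_{\Gamma_m}\Lambda'$. By Corollary~\ref{cor:identities}, the right side of \eqref{eq:main} minus the left side equals $\P\{|\Lambda|<\ell\le|\Lambda'|\}$.

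Consider the matrices with simple spectrum and exactly $\ell$ real eigenvalues, all positive. They form a nonempty open set. Its preimage under the product map is nonempty and open, so $X_{m+1}$ lies in this set with positive probability.

Given such a $\Lambda'$, all $\ell$ particles survive with probability $\E\sgn\pi$, by Proposition~\ref{prop:kernel}. Since $\ell\ge2$ and $\Gamma_m>0$ everywhere, $\pi$ is odd with positive probability. Hence $\E\sgn\pi<1$.
\end{proof}

\section{Real Spectra of Isotropic Matrices: General Results}\label{sec:general}

We attach to a finite random set a family of signed measures that determines its law. These measures evolve linearly under annihilation, and they can be computed for the real spectrum of an isotropic matrix. Comparing the two computations proves the theorems.

\subsection{Signed correlation measures}

Let $\Lambda$ be a finite subset of $\R^\times=\R\setminus\{0\}$. For an ordered tuple $x=(x_1,\ldots,x_k)$ of distinct points of $\Lambda$, define
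\begin{equation}\label{eq:sign}
\epsilon_\Lambda(x)=\prod_{a=1}^k\ \prod_{y\in\Lambda\setminus\{x_1,\ldots,x_a\}}\sgn\Bigl(1-\frac y{x_a}\Bigr),
\qquad
\sigma_k(\Lambda)=\sum_x\epsilon_\Lambda(x)\,\delta_x .
\end{equation}
The sum is over all such tuples, and $\sigma_0=1$. A factor in \eqref{eq:sign} equals $-1$ exactly when $y$ lies on the same half-line as $x_a$ and farther from the origin.

If $\Lambda$ is random, its law is encoded by the positive measures
\[
J_k=\E\Bigl[\one\{|\Lambda|=k\}\sum_x\delta_x\Bigr]
\]
on $(\R^\times)^k$, where the sum is over the $k!$ orderings of $\Lambda$.

\begin{lemma}\label{lem:determine}
Let $\Lambda$ be a random subset of $\R^\times$ with at most $d$ points. The measures $\E\sigma_k(\Lambda)$, $0\le k\le d$, determine its law. If $|\E\sigma_k(\Lambda)|\le C\mu^{\otimes k}$ for all $k$ and some probability measure $\mu$, then $J_k\le C'\mu^{\otimes k}$ for all $k$, where $C'$ depends only on $C$ and $d$.
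\end{lemma}

\begin{proof}
Splitting according to $l=|\Lambda|$ gives, for bounded measurable $\varphi$,
\begin{equation}\label{eq:triangular}
\int\varphi\,d\E\sigma_k(\Lambda)=\sum_{l=k}^d\frac1{(l-k)!}\int\varphi(x_1,\ldots,x_k)\,\epsilon_{\{x_1,\ldots,x_l\}}(x_1,\ldots,x_k)\,J_l(dx).
\end{equation}
The term $l=k$ involves $J_k$ multiplied by a known function with values $\pm1$. Both claims follow by downward induction on $k$.
\end{proof}

\subsection{The particle side}

Let $B\subset(0,\infty)$ be measurable. Let $\Gamma(u,r)$, for $u\in B$ and $r>0$, be a totally positive transition density. We extend it to a Markov kernel from $B\cup(-B)$ to $\R^\times$ that preserves the sign and acts by $\Gamma$ on the modulus.

\begin{proposition}\label{prop:kernel}
For every finite set $\Lambda\subset B\cup(-B)$ there is a random set $\A_\Gamma\Lambda\subset\R^\times$ with at most $|\Lambda|$ points, unique in law, such that
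\begin{equation}\label{eq:linear}
\E\sigma_k(\A_\Gamma\Lambda)=\sigma_k(\Lambda)\,\Gamma^{\otimes k},\qquad k\ge0 .
\end{equation}
On each half-line, it has no more points than $\Lambda$, and the difference is even.

If $\Lambda=\{u_1>\cdots>u_d\}\subset B$, then $\P\{|\A_\Gamma\Lambda|=d\}=\E\sgn\pi$. Here $\pi$ is the permutation that puts independent samples from $\Gamma(u_1,\cdot),\ldots,\Gamma(u_d,\cdot)$ in decreasing order.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:determine}. On each orthant, $\sigma_k(\Lambda)$ is the tensor product of the corresponding measures for the positive and negative parts of $\Lambda$. We may therefore construct the two parts independently, and assume that $\Lambda=\{u_1>\cdots>u_d\}\subset B$.

For probability measures $\mu_1,\ldots,\mu_d$, put
\[
S_k(\mu_1,\ldots,\mu_d)=\sum_{i_1<\cdots<i_k}(-1)^{\sum_a(i_a-a)}\,\mu_{i_1}\wedge\cdots\wedge\mu_{i_k},
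\]
where the wedge is the alternating sum of the $k!$ tensor products. We have $\epsilon_\Lambda(u_{i_1},\ldots,u_{i_k})=(-1)^{\sum_a(i_a-a)}$ for $i_1<\cdots<i_k$. Exchanging two adjacent entries of the tuple reverses this sign. Hence
\[
\sigma_k(\Lambda)=S_k(\delta_{u_1},\ldots,\delta_{u_d}),
\qquad
\sigma_k(\Lambda)\,\Gamma^{\otimes k}=S_k\bigl(\Gamma(u_1,\cdot),\ldots,\Gamma(u_d,\cdot)\bigr).
\]
We use two properties of $S_k$.
\begin{enumerate}
\item[(a)] It is affine in each argument.
\item[(b)] If $\mu_i=\mu_{i+1}$, then deleting both arguments leaves it unchanged.
\end{enumerate}
To see (b), note that terms containing both indices vanish and that terms containing exactly one cancel in pairs. In the remaining terms, the deletion shifts some indices by two and so preserves the signs.

\emph{Step 1: one jump.} Fix a grid $y_1>\cdots>y_L>0$. Call a stochastic matrix $T$ on the grid \emph{elementary} if it agrees with the identity except in one row $l$, where it moves $y_l$ to one specified neighbour with probability $p$. Let it act on a subset $Z$ of the grid as follows. If $y_l$ is occupied, its particle jumps to that neighbour with probability $p$. If it lands on another particle, both are removed. By (a) and (b), the resulting set $Z'$ satisfies
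\[
\E\sigma_k(Z')=\sigma_k(Z)\,T^{\otimes k}.
\]
By iteration, the same identity holds for any product of elementary matrices.

\emph{Step 2: totally positive matrices.} Let $P$ be an $L\times L$ stochastic matrix with nonnegative minors. We use two classical facts \cite{Whitney,Loewner}. First, a square matrix with nonnegative minors is a limit of matrices with positive minors. Second, an invertible matrix with nonnegative minors is a product of positive diagonal matrices and matrices $I+tE_{l,l\pm1}$ with $t\ge0$.

Suppose that $P$ is invertible, and write $P=A_1\cdots A_q$ with such factors. Let $h_q$ be the vector of ones and set $h_{i-1}=A_ih_i$. All these vectors are positive, and $h_0=Ph_q=h_q$. The matrices
\[
T_i=\diag(h_{i-1})^{-1}A_i\diag(h_i)
\]
are elementary, and $P=T_1\cdots T_q$. Start Step 1 from $Z=\{y_1,\ldots,y_d\}$, where $d\le L$. We obtain a random set whose expected signed measures are $S_k(P_1,\ldots,P_d)$, where $P_i$ is the $i$th row of $P$. Its size lies in $\{d,d-2,\ldots\}$.

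If $P$ is singular, approximate it by matrices with positive minors and normalize their rows. The laws on subsets of the grid form a compact set, so the same conclusion holds for $P$. It also holds for any $d\times L$ stochastic matrix with nonnegative minors, since we can make such a matrix square by repeating its last row.

\emph{Step 3: the limit.} Let $\mu_i=\Gamma(u_i,\cdot)$, and let $\mu$ be the average of these measures. Cut $(0,\infty)$ into $L\ge d$ intervals $I_1>\cdots>I_L$, and round each interval to one of its points. Choose the partitions so that the rounding maps converge pointwise to the identity as $L\to\infty$. Denote the rounded measures by $\mu_i^L$ and $\mu^L$.

Each minor of $[\mu_i(I_l)]$ is the integral of a minor of $\Gamma$, and so is nonnegative. Step 2 gives a random set with expected signed measures $S_k(\mu_1^L,\ldots,\mu_d^L)$. By Lemma~\ref{lem:determine}, its measures $J_k^L$ satisfy $J_k^L\le C'(\mu^L)^{\otimes k}$, with $C'$ independent of $L$.

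Along a subsequence, therefore, each $J_k^L$ converges weakly to a symmetric measure $J_k\le C'\mu^{\otimes k}$. Since $\mu$ has no atoms, $J_k$ gives no mass to tuples with a repeated entry. The signs in \eqref{eq:triangular} are continuous away from those tuples. So \eqref{eq:triangular} passes to the limit for bounded continuous $\varphi$. The case $k=0$ shows that the $J_k$ define a probability law. This law satisfies \eqref{eq:linear}, and $J_k=0$ unless $k\in\{d,d-2,\ldots\}$.

Finally, take $k=d$ in \eqref{eq:triangular} and let $\varphi$ be the indicator of $x_1>\cdots>x_d$. The right side is the probability of $d$ survivors. The left side is the mass that $\mu_1\wedge\cdots\wedge\mu_d$ gives to this chamber, which is $\E\sgn\pi$.
\end{proof}

Solving \eqref{eq:triangular} shows that the law of $\A_\Gamma\Lambda$ depends measurably on $\Lambda$. We may thus apply $\A_\Gamma$ to a random set, using independent randomness, and take expectations in \eqref{eq:linear}.

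\medskip\noindent\textbf{Remark.}
On one half-line the construction uses only the order of the points, so it applies equally to kernels on $\R$. For the heat kernel $p_T$ it gives the law of annihilating Brownian motions $Z_T$. Indeed, for a smooth test function $\varphi$, the bounded process $\int p_{T-t}^{\otimes k}\varphi\,d\sigma_k(Z_t)$ is a martingale between collisions by It\^o's formula. By (b), it does not jump at a collision. Comparing $t=0$ with $t=T$ gives \eqref{eq:linear}.

\subsection{The matrix side}

For $x\in(\R^\times)^k$, write
\begin{equation}\label{eq:D}
D(x)=\prod_{i<j}\Bigl(1-\frac{x_j}{x_i}\Bigr)=\sum_{\pi}\sgn(\pi)\prod_{j=1}^kx_j^{\,j-\pi(j)} .
\end{equation}
The sum is over permutations of $\{1,\ldots,k\}$. The equality is the Vandermonde expansion in the variables $1/x_j$.

\begin{lemma}\label{lem:deflate}
Let $X=QR$ be isotropic with a density, put $r_j=r_j(X)$, and let $1\le k\le n$. Let $Y_k$ be the lower right $(n-k)\times(n-k)$ block of $R$, multiplied on the left by an independent Haar orthogonal matrix. Let $\xi=(e_1r_1,\ldots,e_kr_k)$, where the $e_j$ are uniform signs, independent of each other and of everything else.

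Given $r_1,\ldots,r_k$, the matrix $Y_k$ is isotropic with a density, and $r_j(Y_k)=r_{k+j}$. Moreover, for measurable $\Phi\ge0$,
\begin{equation}\label{eq:deflate}
\E\sum_x\Phi(x;\spec X\setminus x)=\E\bigl[\Phi(\xi;\spec Y_k)\,|W|\bigr],
\qquad
W=D(\xi)\prod_{i=1}^k\det(I-Y_k/\xi_i).
\end{equation}
The sum is over ordered $k$-tuples of distinct real eigenvalues of $X$.
\end{lemma}

\begin{proof}
By averaging, choose the density $p$ of $X$ to be invariant under left and right multiplication by orthogonal matrices. Let $\omega$ be the area of the unit sphere in $\R^n$. Conjugating a real eigenvector to the first basis vector is a change of variables whose Jacobian is computed in \cite[Section 3]{EKS}. It gives
\begin{equation}\label{eq:eks}
\E\sum_{\lambda\in\Lambda(X)}\Phi(\lambda;\spec X\setminus\lambda)
=\frac\omega2\int\Phi(\lambda;\spec Y)\,|\det(\lambda I-Y)|\;
p\begin{pmatrix}\lambda&b\\0&Y\end{pmatrix}d\lambda\,db\,dY .
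\end{equation}
Here $\lambda\in\R$, $b\in\R^{n-1}$ and $Y\in\R^{(n-1)\times(n-1)}$.

Now instead multiply $X$ on the left by an orthogonal matrix, depending only on the first column, that turns this column into $(r_1,0,\ldots,0)^T$. In polar coordinates, the blocks of the resulting matrix have Lebesgue density
\begin{equation}\label{eq:polar}
\omega\,r^{n-1}\,p\begin{pmatrix}r&b\\0&Y\end{pmatrix},\qquad r>0 .
\end{equation}
After integration in $b$, this is invariant under $Y\mapsto OYO'$. So $Y$ is isotropic with a density given $r$, and $(r,Y)$ has the law of $(r_1,Y_1)$.

The density $p$ is unchanged when the first row changes sign. Comparing \eqref{eq:eks} with \eqref{eq:polar}, separately for $\lambda>0$ and $\lambda<0$, therefore proves \eqref{eq:deflate} for $k=1$. For larger $k$, apply the case $k-1$ to $Y_1$, conditionally on $\xi_1$. This is allowed because the factor $|\det(I-Y_1/\xi_1)|$ depends on $Y_1$ only through its spectrum.
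\end{proof}

The next lemma is classical; see \cite[Chapter VII]{Macdonald}. We write $s_\kappa(A)$ for the Schur polynomial evaluated at the eigenvalues of $A$. A partition is \emph{even} if all its parts are even.

\begin{lemma}\label{lem:schur}
Let $A$ be an invertible real $l\times l$ matrix, and let $\kappa$ have at most $l$ parts. Then
\[
\int_{O(l)}s_\kappa(OA)\,dO=\one\{\kappa\text{ is even}\}\int_{O(l)}\prod_{j=1}^lr_j(AO)^{\kappa_j}\,dO .
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the irreducible polynomial representation of $GL_l(\R)$ with character $s_\kappa$, and give it an $O(l)$-invariant inner product. Its $O(l)$-fixed subspace has dimension one if $\kappa$ is even and is zero otherwise \cite[Section VII.3]{Macdonald}. In the second case the left side vanishes.

In the first case the left side is $\langle z,\tau(A)z\rangle$, where $z$ is a unit fixed vector. Let $y$ be a highest weight vector. The $QR$ factorization gives
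\[
\langle z,\tau(A')y\rangle=\langle z,y\rangle\prod_jr_j(A')^{\kappa_j}\qquad\text{for all }A'\in GL_l(\R).
\]
Irreducibility forces $\langle z,y\rangle\ne0$. Now take $A'=AO$ and use $\int\tau(O)y\,dO=\langle z,y\rangle z$.
\end{proof}

\begin{theorem}\label{thm:rep}
If $X$ has weight $w$, then $\Lambda(X)\eqd\A_{F_w}\Xi$, where $\Xi$ is the random set \eqref{eq:initial}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:determine} and Proposition~\ref{prop:kernel}, it is enough to show that
\begin{equation}\label{eq:goal}
\E\sigma_k(\Lambda(X))=\E\sigma_k(\Xi)\,F_w^{\otimes k},\qquad 1\le k\le n .
\end{equation}
Call a set $I=\{i_1<\cdots<i_k\}\subset\{1,\ldots,n\}$ \emph{admissible} if each $t\in\{1,\ldots,n\}\setminus I$ is exceeded by an even number of elements of $I$. We show that at the point $(e_1\rho_1,\ldots,e_k\rho_k)$, with $e_j=\pm1$ and $\rho_j>0$, both sides of \eqref{eq:goal} have density
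\begin{equation}\label{eq:density}
2^{-k}\sum_{I\text{ admissible}}\ \sum_\pi\sgn(\pi)\prod_{j=1}^ke_j^{\,j-i_{\pi(j)}}\,f_{i_{\pi(j)}}(\rho_j)
\end{equation}
with respect to $\prod_jd\rho_j/\rho_j$.

\emph{The left side.} A pair of conjugate nonreal eigenvalues contributes a positive factor to $W$. So the sign \eqref{eq:sign}, viewed as a function of the tuple and of the remaining spectrum, is the sign of $W$. Lemma~\ref{lem:deflate} gives $\E|W|\le n!$ and, for bounded $\varphi$,
\begin{equation}\label{eq:signed}
\int\varphi\,d\E\sigma_k(\Lambda(X))=\E[\varphi(\xi)\,W].
\end{equation}
The dual Cauchy identity expands the determinants in $W$ as
\[
\prod_{i=1}^k\det(I-Y_k/\xi_i)=\sum_\kappa(-1)^{|\kappa|}\,s_\kappa(Y_k)\,s_{\kappa'}(1/\xi_1,\ldots,1/\xi_k).
\]
Here $\kappa$ has at most $n-k$ parts, each at most $k$, and $\kappa'$ is its conjugate.

These partitions correspond to the $k$-element sets $I$ through $i_a=a+\kappa'_{k+1-a}$. The complement of $I$ consists of the numbers $t_j=k+j-\kappa_j$ for $1\le j\le n-k$. The part $\kappa_j$ counts the elements of $I$ above $t_j$. Thus $\kappa$ is even exactly when $I$ is admissible. The bialternant formula for Schur polynomials gives
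\begin{equation}\label{eq:bialternant}
D(\xi)\,s_{\kappa'}(1/\xi_1,\ldots,1/\xi_k)=\sum_\pi\sgn(\pi)\prod_{j=1}^k\xi_j^{\,j-i_{\pi(j)}} .
\end{equation}

In \eqref{eq:signed}, replace $Y_k$ by $OY_k$ and integrate over $O$ first. Lemma~\ref{lem:schur} removes the partitions that are not even. Using \eqref{eq:bialternant} and the conditional right invariance of $Y_k$, we get
\[
\E[\varphi(\xi)\,W]=\sum_{I\text{ admissible}}\ \sum_\pi\sgn(\pi)\,
\E\Bigl[\varphi(\xi)\prod_{j=1}^k\xi_j^{\,j-i_{\pi(j)}}\prod_{j=1}^{n-k}r_{k+j}^{\,k+j-t_j}\Bigr].
\]
The $r_j$ are independent, and \eqref{eq:fj} gives $r^{j-i}f_j(r)=(M_i/M_j)f_i(r)$ for all $i,j\le n$. In each term, the indices $i_{\pi(1)},\ldots,i_{\pi(k)},t_1,\ldots,t_{n-k}$ form a permutation of $1,\ldots,n$. The ratios of the $M$'s therefore multiply to one. This shows that each term is absolutely integrable, which justifies splitting the expectation. It also yields \eqref{eq:density}.

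\emph{The right side.} An ordered tuple of points of $\Xi$ is specified by a set $I$ and a permutation $\pi$, its $j$th entry being $\eta_{i_{\pi(j)}}/i_{\pi(j)}$. The tuple contributes to the orthant with signs $e_1,\ldots,e_k$ if $\eta_{i_{\pi(j)}}=e_j$ for all $j$. This event has probability $2^{-k}$. On it, the contribution is $\prod_jf_{i_{\pi(j)}}(\rho_j)$ times the sign \eqref{eq:sign}. We compute the conditional mean of this sign.

The points with index in $I$ give a factor $-1$ for each inversion $j<j'$, $\pi(j)>\pi(j')$, with $e_j=e_{j'}$. Now $\pi(j)-j$ has the parity of the number of inversions involving $j$. So $\prod_je_j^{\pi(j)-j}$ gives a factor $-1$ for each inversion with $e_j\ne e_{j'}$. The points with index in $I$ therefore contribute
\begin{equation}\label{eq:inside}
\sgn(\pi)\prod_je_j^{\pi(j)-j}.
\end{equation}

For $t\notin I$, let $a_t$ and $b_t$ count the $j$ with $i_{\pi(j)}>t$ and with $e_j=1$ and $e_j=-1$, respectively. The point $\eta_t/t$ contributes $(-1)^{a_t}$ if $\eta_t=1$ and $(-1)^{b_t}$ otherwise. The mean of this factor is zero if $a_t+b_t$ is odd and is $(-1)^{b_t}$ if $a_t+b_t$ is even. Since the $\eta_t$ are independent, only admissible sets remain. Exactly $i_{\pi(j)}-\pi(j)$ indices $t\notin I$ lie below $i_{\pi(j)}$. Hence, for admissible $I$, these points contribute
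\begin{equation}\label{eq:outside}
\prod_{t\notin I}(-1)^{b_t}=\prod_je_j^{\,i_{\pi(j)}-\pi(j)} .
\end{equation}
The product of \eqref{eq:inside} and \eqref{eq:outside} is the sign appearing in \eqref{eq:density}.
\end{proof}

\begin{theorem}\label{thm:compare}
Let $X$ and $X'$ have weights $w$ and $w'=w*v$, where the weight $v$ is a P\'olya function. Define
\[
\Gamma(u,r)=\frac{v(u/r)\,w(r)}{w'(u)},\qquad u\in B=\{0<w'<\infty\}.
\]
Then $\Lambda(X)\eqd\A_\Gamma\Lambda(X')$. In particular, $N(X')$ stochastically dominates $N(X)$.
\end{theorem}

\begin{proof}
The kernel $\Gamma$ is a totally positive transition density. By \eqref{eq:goal} and the bound in Lemma~\ref{lem:determine}, $\Lambda(X')$ lies in $B\cup(-B)$ almost surely.

Let $V_j=\int r^{-j}v(r)\,dr/r$. The normalizing constants for $w'$ are $M_jV_j$, so the densities for $X'$ are $f_j'(u)=u^{-j}w'(u)/(M_jV_j)$. For almost every $r$,
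\[
\int_Bf_j'(u)\,\Gamma(u,r)\,\frac{du}u=\frac{w(r)}{M_jV_j}\int_0^\infty u^{-j}v(u/r)\,\frac{du}u=f_j(r).
\]
Thus $F_{w'}\Gamma=F_w$. Applying \eqref{eq:linear}, and \eqref{eq:goal} for both matrices, we obtain
\[
\E\sigma_k(\A_\Gamma\Lambda(X'))=\E\sigma_k(\Xi)\,F_{w'}^{\otimes k}\,\Gamma^{\otimes k}=\E\sigma_k(\Xi)\,F_w^{\otimes k}=\E\sigma_k(\Lambda(X)).
\]
Lemma~\ref{lem:determine} completes the proof.
\end{proof}

\subsection{An extension to all isotropic factors}

For a general isotropic matrix the $r_j$ are dependent, and there is no one-particle kernel. The case $k=n$ of Lemma~\ref{lem:deflate} can still be used. We combine it with Harish-Chandra's symmetry of spherical functions \cite[Chapter IV, Theorem 4.3]{Helgason}. For $GL_n(\R)$, this says that for each invertible $A$, the function
\begin{equation}\label{eq:spherical}
(z_1,\ldots,z_n)\longmapsto\int_{O(n)}\prod_{j=1}^nr_j(AO)^{z_j+j}\,dO
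\end{equation}
is invariant under permutations of its arguments.

\begin{theorem}\label{thm:isotropic}
Let $X$ and $Y$ be independent isotropic $n\times n$ matrices. Assume that $X$ has a density and $Y$ is almost surely invertible. Then $\P\{N(XY)=n\}\ge\P\{N(X)=n\}$.
\end{theorem}

\begin{proof}
Put $\xi_j=e_jr_j(X)$, with independent uniform signs $e_j$, and put $y_j=r_j(Y)$. Lemma~\ref{lem:deflate} with $k=n$ and $\Phi=1$, together with Lemma~\ref{lem:product}, gives
\[
n!\,\P\{N(X)=n\}=\E|D(\xi)|,\qquad n!\,\P\{N(XY)=n\}=\E|D(\xi_1y_1,\ldots,\xi_ny_n)| .
\]
The function \eqref{eq:spherical} equals $1$ at $z_j=-j$. By symmetry it equals $1$ at $z_j=-\pi(j)$ for every permutation $\pi$. Since $Y$ is isotropic, $\E\prod_jy_j^{\,j-\pi(j)}=1$. The expansion \eqref{eq:D} now shows that
\[
\E\bigl[D(\xi_1y_1,\ldots,\xi_ny_n)\mid\xi\bigr]=D(\xi).
\]
Jensen's inequality finishes the proof.
\end{proof}

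\section{Discussion}\label{sec:discussion}

The identities \eqref{eq:identities} concern the law of the real spectrum for each fixed $m$. They do not describe the joint law along the sequence \eqref{eq:model}, in which an extra factor can turn two real eigenvalues into a complex pair. The monotone coupling is an auxiliary construction, and it runs backward in $m$.

For arbitrary isotropic factors we have proved only that the probability of a fully real spectrum is monotone. We do not know whether the stochastic ordering holds in that generality. Our proof of the ordering uses both the independence of the $r_j$ and the total positivity of the added factor. Factors with independent non-Gaussian entries, as in \cite{HJL}, are not isotropic and are not covered.

Theorem~\ref{thm:rep} also suggests a way to approach local statistics. When $m$ is proportional to $n$, the typical displacement of a particle in the bulk is comparable to the distance between neighbouring particles. One may then expect the real eigenvalues to converge locally to annihilating Brownian motions started from a randomly thinned lattice. We have not carried out this limit.

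\end{document}
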